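\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Res}{\mathcal R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Trilinear $H$-distributions]{Trilinear $H$-distributions and the propagation of $H$-measures for nonlinear hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce trilinear $H$-distributions and use them to extend Tartar's transport equation for $H$-measures to quadratic semilinear and to quasilinear symmetric hyperbolic systems. The dimension is arbitrary, and nothing is assumed about the form or the length scales of the oscillations. The equation acquires a collision term. For constant multiplicities, under a mild condition on the group velocities, we prove that this term sees only resonant triads. For autonomous first order systems with flat or strictly convex characteristic cones, this gives a necessary and sufficient algebraic condition for the weak limit and the $H$-measure to obey a closed system.
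\end{abstract}

\maketitle

\section{Introduction}

A weak limit of solutions to a nonlinear partial differential equation usually solves a different equation, with additional terms left behind by the oscillations. That equation is of use only if one also knows how these terms evolve. Quadratic terms are described by the $H$-measures, or microlocal defect measures, of Tartar \cite{Tar} and G\'erard \cite{Ger}.

Throughout, $\Omega\subseteq\R^d$ is open and $d\ge2$. Functions on $S^{d-1}$ are extended to be homogeneous of degree $0$, and $\psi(D)$ is the Fourier multiplier operator with symbol $\psi$, where $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. The product $a\cdot b$ is always bilinear. We need the existence theorem in the following form.

\begin{theorem}\label{tH}
Let $w_n\wto0$ in $L^p_{loc}(\Omega;\R^N)$, $p>2$. There are a subsequence and non-negative Hermitian matrix measures $m_x$ on $S^{d-1}$, with total mass in $L^{p/2}_{loc}(\Omega)$, such that for $\ph_1,\ph_2\in C_c(\Omega)$ and every continuous matrix function $M$ on $S^{d-1}$
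\[
\lim_n\int \ph_2w_n\cdot M(D)(\ph_1w_n)\,dx=\int_\Omega\ph_1\ph_2\int_{S^{d-1}}\tr(M\,dm_x)\,dx .
\]
\end{theorem}

For solutions of a \emph{linear} symmetric hyperbolic system, $m$ is carried by the characteristic set (the localisation principle) and satisfies a transport equation (the propagation principle); see \cite{Tar,Ger,FM}. The transport equation is the limit of a microlocal energy identity. If the system has a quadratic term, or if its coefficients depend on the solution, this identity contains cubic terms, which $m$ does not determine. Tartar has stressed the need for a microlocal object that sees such trilinear effects and extends the propagation principle to nonlinear systems \cite{TarB}.

Three groups of results are known.
\begin{itemize}
\item In one space dimension, McLaughlin, Papanicolaou and Tartar \cite{MPT} treated the Carleman and Broadwell models with periodically modulated data. General sequences for three families of waves were treated by Joly, M\'etivier and Rauch \cite{JMR1} in the absence of resonances, and by M\'etivier and Schochet \cite{MS} in their presence.
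\item In several dimensions, nonlinear geometric optics \cite{HMR,JMR2} describes solutions with prescribed phases and one wavelength.
\item Closest to our work are the transport equations of Huneau and Luk \cite{HL1,HL2} for the Einstein equations, and of Guerra and Teixeira da Costa \cite{GT} for wave maps. They concern one light cone and one scalar component of $m$, and they use the structure of the particular equation. When the principal part oscillates, they also assume a bound that ties second derivatives to the rate of uniform convergence.
\end{itemize}
Cubic terms in homogenisation were studied by Lazar \cite{Laz}.

A cubic expression cannot be estimated in $L^2$. Antoni\'c and Mitrovi\'c \cite{AM} showed that outside $L^2$ one can replace the Plancherel theorem by a multiplier theorem, at the price of obtaining a distribution, the $H$-distribution, instead of a measure. We apply their idea to three factors. For a bounded function $\sigma$ put
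\begin{equation}\label{Lam}
\Lambda_\sigma(f_1,f_2,f_3)=(2\pi)^{-2d}\iint\sigma(\xi_1,\xi_2)\hat f_1(\xi_1)\hat f_2(\xi_2)\hat f_3(-\xi_1-\xi_2)\,d\xi_1d\xi_2 ,
\end{equation}
so that $\Lambda_1=\int f_1f_2f_3\,dx$. We rely on two classical estimates \cite{CM,Gra}.

\begin{theorem}[H\"ormander--Mikhlin, Coifman--Meyer]\label{tCM}
There is $\kappa=\kappa(d)$ with the following properties. If $|\pa^\beta\psi(\xi)|\le|\xi|^{-|\beta|}$ for $|\beta|\le\kappa$, then $\|\psi(D)\|_{L^s\to L^s}\le C_{d,s}$ for $1<s<\infty$. If $|\pa^\beta\sigma|\le(|\xi_1|+|\xi_2|)^{-|\beta|}$ for $|\beta|\le\kappa$, then $|\Lambda_\sigma(f_1,f_2,f_3)|\le C_d\prod_j\|f_j\|_3$.
\end{theorem}

In Section 2 we define the trilinear $H$-distribution $\mu$ of a sequence bounded in $L^p$, $p>3$, and state our three main results. The first is a localisation principle: $\mu$ annihilates every symbol that vanishes on the resonant triads (Theorem \ref{tloc}). The second is the nonlinear propagation principle: $m$ satisfies Tartar's equation with a collision term given by $\mu$ (Theorem \ref{tprop}). The third is a dichotomy: either an explicit algebraic condition holds and the equations close, or the initial weak limit and $H$-measure do not determine the later $H$-measure (Theorem \ref{tdich}). The proofs occupy Sections 3 and 4, and Section 5 contains applications to wave equations.

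\begin{remark}
Theorem \ref{tloc} has to overcome two obstacles. First, no length scale is fixed, so one of the three waves may be infinitely longer than the other two. The usual localisation argument then misses one of the resonance conditions. We recover it from the energy identity with an oscillating weight. Second, $\mu$ is only known to be a distribution, so a symbol vanishing on its support need not be annihilated. This matters because the equations defining resonance are not independent, for instance on collinear triads.

Commutator estimates in the style of Calder\'on \cite{Cal} were used for related purposes in \cite{HL1,HL2}. An angular decomposition of nearly collinear interactions, due to Ionescu and Pausader, is used in \cite{HL2}. Trilinear terms are treated by div-curl arguments in \cite{GT}.
\end{remark}

\section{A generalisation of $H$-distributions}

The three frequencies in \eqref{Lam} satisfy $\xi_1+\xi_2+\xi_3=0$. We record their directions $\om_j=\xi_j/|\xi_j|$ and their relative lengths $r_j=|\xi_j|/\sum_i|\xi_i|$. The role of the sphere is therefore taken by the space of triangles
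\[
X=\Big\{(\om,r)\in(S^{d-1})^3\times[0,1]^3:\ \sum r_j=1,\ \sum r_j\om_j=0\Big\}.
\]
It is a compact manifold whose boundary consists of the three disjoint faces $\{r_j=0\}$. Near the first face, $(\om_1,\om_2,r_1/r_2)$ are coordinates. On $X$ we write $\xi_j=r_j\om_j$. A function $\Psi\in C^\infty(X)$ defines a symbol in \eqref{Lam}, and $\|\Psi\|$ denotes the norm of $\Lambda_\Psi$ on $L^3\times L^3\times L^3$.

\begin{theorem}\label{texist}
Let $w_n\wto0$ in $L^p_{loc}(\Omega;\R^N)$, $3<p<\infty$. There are a subsequence, a function $\rho\in L^{p/3}_{loc}(\Omega)$, and for a.e.\ $x$ continuous linear functionals $\mu_x^{abc}$ on $C^\infty(X)$, $1\le a,b,c\le N$, such that
\begin{equation}\label{bound}
|\langle\mu_x^{abc},\Psi\rangle|\le\rho(x)\|\Psi\|
\end{equation}
and, for all $\ph_j\in C_c(\Omega)$ and $\Psi\in C^\infty(X)$,
\begin{equation}\label{defmu}
\lim_n\Lambda_\Psi(\ph_1w^a_n,\ph_2w^b_n,\ph_3w^c_n)=\int_\Omega\ph_1\ph_2\ph_3\langle\mu^{abc}_x,\Psi\rangle\,dx .
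\end{equation}
\end{theorem}

We call $\mu$ the \emph{trilinear $H$-distribution} of the subsequence. Summing over components, we let $\mu_x$ act on symbols whose values are trilinear forms in three \emph{amplitudes} $w_1,w_2,w_3\in\C^N$. It is invariant under permutations of the triples $(\om_j,r_j,w_j)$.

Write $x=(t,x')$ and $\xi=(\tau,\xi')$, and sum over repeated indices $\alpha=0,\dots,d-1$. We consider systems
\begin{equation}\label{sys}
A^\alpha(u)\pa_\alpha v=Q(u,v),\qquad \pa_\alpha u=C_\alpha(u,v),\qquad B^\alpha(u)\pa_\alpha v=Q^\flat(u,v).
\end{equation}
Here $v\in\R^N$, $u$ lies in an open set $\mathcal O\subseteq\R^M$, and all coefficients are real and smooth in $u$. The matrices $A^\alpha$ are symmetric, and $A^0$ is positive definite. In $v$, the functions $C_\alpha$ are affine, while $Q$ and $Q^\flat$ are polynomials of degree at most two. The quadratic part of $Q$ is $Q_2(v,v)$, with $Q_2$ symmetric. The product $A^\alpha\pa_\alpha v$ means $\pa_\alpha(A^\alpha v)-(\pa_\alpha A^\alpha)v$.

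Both $u$ and the constraints involving $B^\alpha$ may be absent. Dependence on $x$ is included by making $x$ a part of $u$. The two basic examples are
\begin{enumerate}
\item[(a)] semilinear systems $A^\alpha\pa_\alpha v=Q_2(v,v)$ with constant coefficients;
\item[(b)] quasilinear symmetric hyperbolic systems $A^\alpha(u)\pa_\alpha u=0$, which take the form \eqref{sys} for $v=\nabla_{x'}u$ after one differentiation.
\end{enumerate}
Second order systems are treated in Section 5. We study solutions $(u_n,v_n)$ of \eqref{sys} such that
\begin{equation}\label{conv}
u_n\to u\in C(\Omega;\mathcal O)\ \text{ locally uniformly},\qquad v_n\wto v\ \text{ in }L^p_{loc}(\Omega),\quad 3<p<\infty .
\end{equation}
By $m$ and $\mu$ we denote the objects associated with a subsequence of $v_n-v$.

Put $\tilde Q=Q+D_uA^\alpha[C_\alpha]v$, and let $\tilde Q_2:m$ be the contraction of its quadratic part with $m$. Theorem \ref{tH} gives
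\begin{equation}\label{limit}
\pa_\alpha(A^\alpha(u)v)=\tilde Q(u,v)+\int\tilde Q_2(u):dm_x,\qquad\pa_\alpha u=C_\alpha(u,v).
\end{equation}
What is missing is an equation for $m$.

Let $A(\xi)=A^\alpha\xi_\alpha$ and $B(\xi)=B^\alpha\xi_\alpha$; we often omit $u$ from the notation. The characteristic set is $\Gamma=\{\xi\ne0:\det A(\xi)=0\}$. The space of polarisations $E(\xi)$ consists of all $w\in\C^N$ such that
\[
A(\xi)w=0,\qquad B(\xi)w=0,\qquad D_vC_\alpha w=i\xi_\alpha U\ \text{ for all $\alpha$ and some }U\in\C^M .
\]
Then $U=U(\xi,w):=-i|\xi|^{-2}\xi_\alpha D_vC_\alpha w$. We use this formula for every $w$, and write $U_j=U(\xi_j,w_j)$. Our hypotheses, for $u\in\mathcal O$ and $\xi'\neq0$, are the following.
\begin{enumerate}
\item[(H1)] The distinct eigenvalues $\lambda_1<\lambda_2<\cdots$ of $(A^0)^{-1}A(0,\xi')$ have multiplicities independent of $(u,\xi')$, and $\dim E$ is locally constant on $\Gamma$.
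\end{enumerate}
The spectral projections $\Pi_k(\xi')$ are then smooth, and $A(\xi)=\sum_kp_k(\xi)A^0\Pi_k$ with $p_k=\tau+\lambda_k(\xi')$. The set $\Gamma$ is the disjoint union of the sheets $\Gamma_k=\{p_k=0\}$. On $\Gamma_k$ the group velocity is $c(\xi)=\nabla\lambda_k(\xi')$; it is an even function on $\Gamma$.
\begin{enumerate}
\item[(H2)] Each $\lambda_k$ is linear in $\xi'$, or $\nabla\lambda_k$ is finite-to-one on the unit sphere.
\item[(H3)] Each $\lambda_k$ is linear in $\xi'$, or has a semidefinite Hessian of rank $d-2$.
\end{enumerate}
Condition (H3) says that the sheets are flat or strictly convex cones. It holds for isotropic and ellipsoidal dispersion laws, and it implies (H2). Condition (H2) fails only if a non-flat sheet touches a hyperplane along infinitely many rays. By analyticity, this never happens in one or two space dimensions.

\begin{definition}
The \emph{resonant set} $\Res\subseteq X$ consists of the points at which all $\om_j\in\Gamma$ and, if $r_j=0$, also
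\begin{equation}\label{landau}
\om_j\cdot(1,c(\om_i))=0\qquad(i\neq j).
\end{equation}
A \emph{resonant triad} is a point of $\Res$ together with amplitudes $w_j\in E(\om_j)$. It is \emph{proper} if all $r_j>0$.
\end{definition}

Condition \eqref{landau} says that the long wave is constant along the rays of the short ones.

\begin{theorem}[localisation]\label{tloc}
Assume \eqref{sys}, \eqref{conv}, {\rm(H1)} and {\rm(H2)}. For a.e.\ $x$ we have $\langle\mu_x,\Psi\rangle=0$ for every smooth symbol $\Psi$ that vanishes on all resonant triads of the state $u(x)$. Under {\rm(H3)} it is enough that $\Psi$ vanishes on the proper ones.
\end{theorem}

An \emph{observable} is a smooth complex matrix function $K(x,u,\xi)$, homogeneous of degree $0$ in $\xi$ and compactly supported in $x$, such that $A(u,\xi)K$ is Hermitian and $K(x,u,-\xi)=\overline{K(x,u,\xi)}$. Real even scalar symbols are examples. Under (H1), the restriction of $K$ to $\ker A(\xi)$ at a given point can be any $A^0$-self-adjoint map, so observables detect the whole matrix $m$. Tartar's transport operator for the linearised system is
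\[
\mathcal TK=\pa_\alpha(A^\alpha K)-(\pa_\alpha A)(\xi)\,\pa_{\xi_\alpha}K+2(D_vQ)^TK .
\]
The limits $u(x)$ and $v(x)$ are substituted here before differentiating.

To describe the collision term, put $\eta=\xi_1+\xi_2=-\xi_3$ and
\begin{equation}\label{J}
J_K=A(\eta)K(\xi_2)-K(\eta)^*A(\xi_2).
\end{equation}
Since $AK$ is Hermitian, $J_K$ vanishes for $\xi_1=0$, so $J_K/r_1$ is smooth on $X$. Let $\Psi_K(x,u)$ be the average, over the six permutations, of the smooth symbol
\begin{equation}\label{Psi}
2Q_2(w_1,w_3)\cdot K(\xi_2)w_2+i\,w_3\cdot D_uJ_K[U_1]w_2 .
\end{equation}
On a proper resonant triad the terms containing $D_uK$ vanish, because $A(\xi_2)w_2=A(\eta)w_3=0$. Using $K(\eta)^*=K(\xi_3)^T$, we find there
\begin{equation}\label{coll}
3\Psi_K=S_{12}\cdot K(\xi_3)w_3+S_{23}\cdot K(\xi_1)w_1+S_{31}\cdot K(\xi_2)w_2 ,
\end{equation}
where
\[
S_{12}=2Q_2(w_1,w_2)-iD_uA(\xi_2)[U_1]w_2-iD_uA(\xi_1)[U_2]w_1
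\]
is the source that two plane waves generate at the frequency $\xi_1+\xi_2$. We call $K$ a \emph{collision invariant} at $(x,u)$ if \eqref{coll} vanishes on all proper resonant triads.

\begin{theorem}[propagation]\label{tprop}
Assume \eqref{sys} and \eqref{conv}. For every observable $K$,
\begin{equation}\label{transport}
\int_\Omega\int_{S^{d-1}}\tr(\mathcal TK\,dm_x)\,dx=-\int_\Omega\langle\mu_x,\Psi_K(x,u(x))\rangle\,dx .
\end{equation}
Under {\rm(H1)} and {\rm(H2)}, the right-hand side involves $\Psi_K$ only through its values on resonant triads. Under {\rm(H1)} and {\rm(H3)}, it is zero whenever $K$ is a collision invariant at $(x,u(x))$ for a.e.\ $x$.
\end{theorem}

\begin{theorem}[dichotomy]\label{tdich}
For a system of type {\rm(a)} or {\rm(b)} satisfying {\rm(H1)} and {\rm(H3)}, exactly one of the following holds.
\begin{enumerate}
\item[(i)] All observables are collision invariants everywhere. For every sequence of solutions satisfying \eqref{conv}, the triple $(u,v,m)$ solves the closed system formed by \eqref{limit} and by \eqref{transport} with zero right-hand side.
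\item[(ii)] Some observable is not a collision invariant. There are two sequences of smooth solutions on a strip $[0,T]\times\R^{d-1}$, satisfying \eqref{conv} with $v_n$ uniformly bounded, whose initial data have the same weak limit and the same $H$-measure, but whose $H$-measures differ for all small $t>0$. Neither satisfies the closed system.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not treat $p\le3$ or nonlinearities of higher degree in $v$, and Theorem \ref{tloc} does not cover crossing eigenvalues. If the coefficients depend on $x$, collision invariance is still sufficient, but we do not claim that it is necessary. Indeed, inhomogeneity can destroy resonances that exist at every single point \cite{JMR1}.
\end{remark}

\section{Proof of Theorem \ref{texist}}

We need a trilinear form of the first commutation lemma. Call $(f_n)$ a \emph{high-frequency sequence} if it is bounded in $L^3(\R^d)$ and $\chi(D)f_n\to0$ in $L^3$ for every $\chi\in C_c^\infty(\R^d)$. A weakly null sequence supported in a fixed compact set has this property. The property is preserved by $\psi(D)$ for $\psi\in C^\infty(S^{d-1})$, and by multiplication by $e^{i\zeta\cdot x}$. By superposition and uniform approximation, it is also preserved by multiplication by $\ph\in C_0(\R^d)$. Let $(Y_l)$ be a real orthonormal basis of spherical harmonics, ordered by degree.

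\begin{lemma}\label{lcomm}
There is $\kappa'=\kappa'(d)$ such that $\|\Psi\|\le C\|\Psi\|_{C^{\kappa'}(X)}$. For high-frequency sequences and $\ph\in C_0(\R^d)$, we have $[\psi(D),\ph]f_n\to0$ in $L^3$ and
\begin{equation}\label{comm}
\Lambda_\Psi(\ph f^1_n,f^2_n,f^3_n)-\Lambda_\Psi(f^1_n,\ph f^2_n,f^3_n)\to0 .
\end{equation}
The same holds for the other pairs of arguments.
\end{lemma}

\begin{proof}
We use a partition of unity on $X$. A symbol supported in the interior is covered by Theorem \ref{tCM}. Suppose $\Psi=\Psi(\om_1,\om_2,s)$ is supported in $s=r_1/r_2\le1/4$, and extend it smoothly to $s<0$. Take $\chi\in C_c^\infty(\R^d)$ equal to $1$ on the ball of radius $1/4$, and put
\[
F(e;\xi_1,\xi_2)=\Psi\Big(e,\frac{\xi_2}{|\xi_2|},\frac{e\cdot\xi_1}{|\xi_2|}\Big)\chi\Big(\frac{\xi_1}{|\xi_2|}\Big).
\]
This function is smooth on $S^{d-1}\times(\R^{2d}\setminus0)$ and homogeneous of degree $0$ in $(\xi_1,\xi_2)$. Moreover $\Psi=F(\om_1;\xi_1,\xi_2)$. Expanding in $e$ gives a rapidly convergent series $\Psi=\sum_lY_l(\om_1)\sigma_l(\xi_1,\xi_2)$, to which Theorem \ref{tCM} applies term by term. The other faces are treated in the same way, and the bound follows.

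By this expansion, it suffices to prove the commutation statements for $\psi(D)$ and for a symbol $\sigma$ that is smooth and homogeneous on $\R^{2d}\setminus0$. By density and dominated convergence we may take $\ph=e^{i\zeta\cdot x}$. The two commutators then have the symbols
\[
\psi(\xi+\zeta)-\psi(\xi),\qquad\sigma(\xi_1+\zeta,\xi_2)-\sigma(\xi_1,\xi_2+\zeta).
\]
For any large $L$ we may discard the frequencies of the sequences below $L$, and hence cut these symbols off at that scale. By Theorem \ref{tCM}, their norms are then $O(|\zeta|/L)$. Let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{texist}]
Choose a subsequence such that $|w_n|^3\wto\rho$ in $L^{p/3}_{loc}$ and the limits in \eqref{defmu} exist for countable dense families of $\ph_j$ and $\Psi$. By Lemma \ref{lcomm} they exist for all $\ph_j$ and $\Psi$. By \eqref{comm}, the limit is unchanged when $(\ph_1,\ph_2,\ph_3)$ is replaced by $(\ph_1\ph_2\ph_3,\vartheta,\vartheta)$, where $\vartheta\in C_c(\Omega)$ equals $1$ on the three supports. It is therefore a linear functional $\ell_\Psi$ of $\ph=\ph_1\ph_2\ph_3$.

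For real $\ph$, the choice $\ph_j=\ph^{1/3}$ gives $|\ell_\Psi(\ph)|\le\|\Psi\|\int|\ph|\rho\,dx$. Thus $\ell_\Psi$ has a density bounded by $\|\Psi\|\rho$. Fix these densities for $\Psi$ in a countable dense $(\mathbb Q+i\mathbb Q)$-subspace of $C^\infty(X)$. Outside one null set they are linear in $\Psi$ and satisfy \eqref{bound}, and they extend by continuity.
\end{proof}

Lemma \ref{lcomm} also gives the rule by which we compute limits below. Suppose an argument of $\Lambda_\Psi$ is acted upon by multipliers $\psi(D)$ and continuous coefficients $b(x)$, in any order, up to an error tending to zero in $L^3$. Then in the limit the corresponding amplitude $w_j$ is multiplied by $\psi(\om_j)$ and $b(x)$.

\section{Proofs of Theorems \ref{tloc}, \ref{tprop} and \ref{tdich}}

Theorems \ref{tloc} and \ref{tprop} are local, so we shrink $\Omega$ and assume that all bounds and convergences hold on a neighbourhood of its compact closure. We shall use the Friedrichs lemma \cite[Lemma II.1]{DL}: if $b\in W^{1,p}$, $f\in L^p$ and $\varrho_\varepsilon$ is a mollifier, then $b\,\pa(\varrho_\varepsilon*f)-\varrho_\varepsilon*(b\,\pa f)\to0$ in $L^{p/2}_{loc}$.

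First we remove the weak limit. The sequence $\pa_\alpha(A^\alpha(u_n)v_n)$ is bounded in $L^{p/2}$, so $A^\alpha(u)\pa_\alpha v\in L^{p/2}$. Choose $\varepsilon_n\to0$ with $\|u_n-u\|_\infty/\varepsilon_n\to0$, and put $w_n=v_n-\varrho_{\varepsilon_n}*v$. This sequence has the same $m$ and $\mu$ as $v_n-v$. By the Friedrichs lemma and the choice of $\varepsilon_n$, the sequence $A^\alpha(u_n)\pa_\alpha(\varrho_{\varepsilon_n}*v)$ converges strongly in $L^{p/2}$. Hence
\begin{gather}
G_n:=A^\alpha(u_n)\pa_\alpha w_n=D_vQ(u,v)w_n+Q_2(u)(w_n,w_n)+g_n,\label{G}\\
\pa_\alpha(u_n-u)=D_vC_\alpha(u)w_n+o(1)\quad\text{in }L^p,\label{du}
\end{gather}
where $(g_n)$ converges strongly in $L^{p/2}$.

The next lemma uses only the boundedness of $\nabla u_n$ and $G_n$. We shall apply it twice. In it, $\vartheta\in C_c^\infty(\Omega)$ equals $1$ near the $x$-support of $K$, and $w_n$ stands for $\vartheta w_n$. For $a=\sum_la_l(x)Y_l$ we write $\Op(a)=\sum_la_l(x)Y_l(D)$.

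\begin{lemma}\label{lenergy}
Let $(u_n)$ be bounded in $W^{1,p}$ and converge in $L^\infty$ to a continuous function $u$. Let $w_n\wto0$ in $L^p$ be real, with $G_n=A^\alpha(u_n)\pa_\alpha w_n$ bounded in $L^{p/2}$. Let $K$ have the properties of an observable, except possibly the one relating $\xi$ and $-\xi$. Put $K_n=K(x,u_n(x),\xi)$ and $z_n=|D|(\vartheta(u_n-u))$. Then, along a subsequence,
\begin{multline*}
\lim_n2\re\int G_n\cdot\Op(K_n)w_n\,dx+\re\iint\tr\Big(\big(\pa_\alpha(A^\alpha K)-\pa_\alpha A\,\pa_{\xi_\alpha}K\big)dm_x\Big)dx\\
+\int\big\langle\tilde\mu_x,\ i\,r_1^{-1}w_3\cdot D_uJ_K[z_1]w_2\big\rangle\,dx=0 .
\end{multline*}
Here $\tilde\mu$ is the trilinear $H$-distribution of $(z_n,w_n)$, with amplitudes $(z_j,w_j)$.
\end{lemma}

\begin{proof}
Put $A_n^\alpha=A^\alpha(u_n)$, $H=AK$ and $Z_l(\xi)=|\xi|Y_l(\xi/|\xi|)$. Expand $H(x,u,\xi)=\sum_lH_l(x,u)Z_l(\xi)$. The matrices $H_{l,n}=H_l(x,u_n)$ are Hermitian. For smooth compactly supported real $w$, integration by parts gives
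\[
\int A^\alpha_n\pa_\alpha w\cdot\Op(K_n)w=-\int w\cdot\Op(\pa_\alpha(A_n^\alpha K_n))w-i\sum_l\int w\cdot H_{l,n}Z_l(D)w .
\]
Since $Z_l(D)$ and $H_{l,n}$ are self-adjoint, twice the real part of this identity reads
\begin{equation}\label{energy}
\begin{split}
2\re\int A^\alpha_n\pa_\alpha w\cdot\Op(K_n)w&+2\re\int w\cdot\Op(\pa_\alpha(A^\alpha_nK_n))w\\
&-i\sum_l\int w\cdot[Z_l(D),H_{l,n}]w=0 .
\end{split}
\end{equation}
For a scalar function $b$ we have
\begin{equation}\label{cald}
\int f_3\,[Z_l(D),b]f_2\,dx=\Lambda_{\Theta_l}(|D|b,f_2,f_3),\qquad\Theta_l=\frac{Z_l(\eta)-Z_l(\xi_2)}{|\xi_1|}.
\end{equation}
The symbol $\Theta_l$ is smooth on $X$. Indeed, it equals $(r_3Z_l(-\om_3)-r_2Z_l(\om_2))/r_1$ where $r_1>0$, and $\int_0^1\om_1\cdot\nabla Z_l(\xi_2+s\xi_1)\,ds$ near $r_1=0$. So \eqref{cald} is bounded by $C_l\|\nabla b\|_3\|f_2\|_3\|f_3\|_3$, which is Calder\'on's estimate.

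The operator norms here grow polynomially in $l$, while the coefficients decay rapidly in $L^\infty\cap W^{1,3}$, uniformly in $n$. We may therefore pass to limits term by term. By mollification and the Friedrichs lemma, \eqref{energy} holds for $w=w_n$.

Let $b(x,u)$ be a coefficient in the expansion of $A^\alpha K$ or $H$. By the chain rule and Lemma \ref{lcomm}, $b_n=b(x,u_n)-b(x,u)$ satisfies, in $L^3$,
\[
\pa_\alpha b_n=D_ub\,[i\om_\alpha(D)z_n]+o(1),\qquad|D|b_n=D_ub\,[z_n]+o(1).
\]
We split each coefficient as $b(x,u)+b_n$ in the last two terms of \eqref{energy}.

Consider first the parts $b(x,u)$. For $b\in C_c^\infty$, the second commutation lemma \cite{Tar} states that $i[Z_l(D),b]w_n-\pa_\alpha b\,(\pa_{\xi_\alpha}Z_l)(D)w_n\to0$ in $L^2_{loc}$. By \eqref{cald}, the resulting limit of the pairing with $w_n$ extends to $b\in W^{1,3}$. These parts thus contribute
\[
\re\iint\tr\big((2\pa_\alpha(A^\alpha K)-\pa_\alpha\pa_{\xi_\alpha}H)\,dm_x\big)\,dx .
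\]
Now $\pa_{\xi_\alpha}H=A^\alpha K+A\pa_{\xi_\alpha}K$. Also $\pa_\alpha(A_n^\alpha w_n)$ is bounded in $L^{p/2}\cap W^{-1,p}$, hence precompact in $H^{-1}$, so $m_xA=0$ by the localisation principle for $H$-measures. This gives the second term in the statement.

For the parts $b_n$, write $2\re$ as the sum of a term and its conjugate. Their limit is $\tilde\mu$ applied to
\[
i\,r_1^{-1}w_3\cdot D_u\big(A(\xi_1)K(\xi_2)+K(\eta)^*A(\xi_1)-H(\eta)+H(\xi_2)\big)[z_1]w_2 .
\]
As $H(\xi_2)=A(\xi_2)K(\xi_2)$ and $H(\eta)=K(\eta)^*A(\eta)$, the matrix in parentheses is $J_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tprop}]
Insert \eqref{G} in Lemma \ref{lenergy}. The term $g_n$ contributes nothing, since $\Op(K_n)w_n\wto0$ in $L^3$. The linear term gives the last term of $\mathcal TK$, and the quadratic term gives the first term of \eqref{Psi}. By \eqref{du}, we may substitute $z_1=r_1U_1$, which gives the second term of \eqref{Psi}. All these quantities are real, because $K(-\xi)=\overline{K(\xi)}$. The symmetry of $\mu_x$ now yields \eqref{transport}. The remaining assertions follow from \eqref{coll} and Theorem \ref{tloc}, which we prove next.
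\end{proof}

\begin{proof}[Proof of Theorem \ref{tloc}]
By separability, the exceptional null sets below can be chosen independently of the test symbols.

\emph{Step 1: relations involving one wave.}
The sequences $\pa_\alpha(A^\alpha(u_n)v_n)$ and $\pa_\alpha(B^\alpha(u_n)v_n)$ are bounded in $L^{p/2}\cap W^{-1,p}$. By compact embedding and interpolation, they are precompact in $W^{-1,3}_{loc}$. Together with the curl of \eqref{du}, this gives a system
\[
\pa_\alpha(b^\alpha(x)w_n)\to0\quad\text{in }W^{-1,3}_{loc},
\]
with continuous coefficients, whose symbol $b(\om)$ contains the rows of $A(\om)$ and has kernel $E(\om)$. Hence $\om_\alpha(D)(\ph b^\alpha w_n)\to0$ in $L^3$ for $\ph\in C_c^\infty(\Omega)$. So, for a.e.\ $x$, $\mu_x$ annihilates every symbol that depends on some $w_j$ only through $b(\om_j)w_j$, with smooth coefficients.

In particular, $\mu_x$ is supported where all $\om_j\in\Gamma$. Near $\Gamma_k$, both $I-\Pi_k$ and $p_kI$ are smooth left multiples of $A$. Therefore
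\begin{equation}\label{rel1}
p_k(\om_j)\,\mu_x=0\quad\text{where $\om_j$ is near }\Gamma_k ,
\end{equation}
and there we may insert or remove $\Pi_k$ in front of $w_j$.

By (H1), the orthogonal projection $\Pi^E$ onto $E$ is smooth along $\Gamma$, and $I-\Pi^E$ is a smooth left multiple of $b$ there. After a smooth extension off $\Gamma$, this remains true up to a multiple of $p_k$. Thus $\langle\mu_x,\Psi\rangle$ does not change when each $w_j$ is replaced by $\Pi^E(\om_j)w_j$.

\emph{Step 2: a relation on the faces.}
Near a point with $r_1=0$ and $\om_2\in\Gamma_k$, consider the smooth function
\[
R=\frac{p_k(\eta)-p_k(\xi_2)}{r_1}.
\]
On the face it equals $\om_1\cdot(1,c(\om_2))$. From \eqref{rel1} we know only that $r_1R\mu_x=0$. We claim that
\begin{equation}\label{rel2}
R\,\mu_x=0 .
\end{equation}

Take $\psi\in C^\infty(S^{d-1};\C^N)$ with $\psi(-\om)=\overline{\psi(\om)}$. The real functions
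\[
\tilde y_n=(1-\Delta)^{-1/2}\psi(D)\cdot(\vartheta w_n)
\]
are bounded in $W^{1,p}$ and tend to zero in $L^3$. Choose $\delta_n\to0$ such that $|\{|\tilde y_n|>\delta_n\}|\to0$, and let $y_n$ be the truncation of $\tilde y_n$ at the levels $\pm\delta_n$. Then $y_n\to0$ in $L^\infty$. Because $p>3$,
\[
\pa_\alpha y_n=\pa_\alpha\tilde y_n+o(1)=i\om_\alpha(D)\psi(D)\cdot(\vartheta w_n)+o(1)\quad\text{in }L^3 .
\]

Let $M_0$ be a Hermitian matrix, and let $\chi\in C^\infty(S^{d-1})$ be real and supported in $\{\xi'\ne0\}$. Put
\[
\mathsf M=\chi\,\Pi_k^TM_0\Pi_k,\qquad K_0=(A^0)^{-1}\mathsf M .
\]
Then $AK_0=p_k\mathsf M$ is Hermitian. Apply Lemma \ref{lenergy} with $(u_n,y_n)$ in place of $u_n$, and with the symbol $y\,\ph(x)K_0(u,\xi)$. The first two terms vanish, since the limit of $y_n$ is zero. As $\ph$ is arbitrary, for a.e.\ $x$ we obtain
\begin{equation}\label{weight}
\big\langle\mu_x,\ (\psi(\om_1)\cdot w_1)\,r_1^{-1}\,w_3\cdot J_{K_0}w_2\big\rangle=0 .
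\end{equation}
By linearity this holds for all smooth complex $\psi$.

Fix such an $x$, and let $\chi$ be supported near a point of $\Gamma_k$. By \eqref{J} and Step 1, the region $r_1>0$ does not contribute to \eqref{weight}. We may thus insert a cutoff $\zeta(r_1)$, equal to $1$ near $0$, with arbitrarily small support. Both $\xi_2$ and $\eta$ are then near $\Gamma_k$, and we may replace $w_2,w_3$ by $\Pi_k(\xi_2')w_2,\ \Pi_k(\eta')w_3$. For such amplitudes
\[
r_1^{-1}w_3\cdot J_{K_0}w_2=R\,w_3\cdot\mathsf M(\xi_2)w_2+p_k(\xi_2)\,w_3\cdot\frac{\mathsf M(\xi_2)-\mathsf M(\eta)}{r_1}\,w_2 .
\]
The last term is annihilated by \eqref{rel1}.

Since $r_1R\mu_x=0$, the action of $R\mu_x$ on a symbol depends only on its restriction to the face. The two projections coincide there, so by Step 1 we may remove them again. Hence $R\mu_x$ annihilates
\[
\zeta(r_1)\,\chi(\om_2)\,(\psi(\om_1)\cdot w_1)\,(w_3\cdot M_0w_2).
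\]
Locally, these symbols span a dense subspace of the symbols on the face $S^{d-1}\times S^{d-1}$. This proves \eqref{rel2}. By symmetry, the corresponding relations hold at the other faces.

\emph{Step 3.}
Let $\Psi$ vanish on the resonant triads. After inserting the projections $\Pi^E$, all its scalar components vanish on $\Res$. Every component of $\mu_x$ satisfies \eqref{bound}, \eqref{rel1} and \eqref{rel2}, so Lemma \ref{lsynth} below gives $\langle\mu_x,\Psi\rangle=0$. The assertion under (H3) follows from the last statement of that lemma and continuity.
\end{proof}

It remains to pass from the relations \eqref{rel1} and \eqref{rel2} to arbitrary symbols vanishing on $\Res$. Here the multiplier bound \eqref{bound} is essential.

\begin{lemma}\label{lsynth}
Fix $u$ and assume {\rm(H1)} and {\rm(H2)}. Let $\mu$ be a linear functional on $C^\infty(X)$ with $|\langle\mu,\Psi\rangle|\le C\|\Psi\|$. Suppose it is supported where all $\om_j\in\Gamma$, and satisfies \eqref{rel1} and, at each face, \eqref{rel2}. Then $\langle\mu,\Psi\rangle=0$ for every $\Psi\in C^\infty(X)$ vanishing on $\Res$. Under {\rm(H3)}, the points with all $r_j>0$ are dense in $\Res$.
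\end{lemma}

\begin{proof}
Put $\nu=\Psi\mu$. By the assumed relations, $\supp\nu\subseteq\Res$. We shrink this support in stages. At a point of $\Res$, let $p_{(j)}$ be the function $p_k$ that vanishes at $\om_j$, so that $\nabla p_{(j)}(\om_j)=(1,c(\om_j))$.

\emph{Step 1: unequal velocities and flat sheets.}
Suppose the velocities $c(\om_j)$ are not all equal. At an interior point, the three functions $p_{(j)}(\xi_j)$ have independent differentials. Indeed, a relation with coefficients $a_j$ on $\{\sum\xi_j=0\}$ means that $a_j(1,c(\om_j))$ does not depend on $j$, which forces $a_j=0$. At a point with $r_1=0$, the functions $p_{(1)}(\om_1)$, $p_{(2)}(\om_2)$ and $R$ have independent differentials along the face. This is because the gradients of the first and the third in $\om_1$ are $(1,c(\om_1))$ and $(1,c(\om_2))$.

In both cases these functions define $\Res$ locally and annihilate $\mu$. They are part of a coordinate system, which at a face also includes $r_1$. By Taylor's formula, $\Psi$ is a combination of them with smooth coefficients, so $\nu=0$ near the point.

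Suppose next that the velocities are equal and some $\om_j$ lies on a flat sheet $\{p_k=0\}$. By Euler's identity, all three directions lie in this hyperplane. Then $\Res$ is locally defined by the two independent functions $p_k(\om_1)$ and $p_k(\om_2)$, where we number the waves so that $r_2,r_3>0$. The same argument applies.

\emph{Step 2: an estimate for sectors.}
For $e\in S^{d-1}$ and small $\theta>0$, let $L_{e,\theta}$ be the linear map that fixes $e$ and multiplies $e^\perp$ by $\theta$. Let $P_e$ be the multiplier with symbol $\chi_0\big(|\xi^\perp|/(\theta|\xi\cdot e|)\big)$, where $\chi_0\in C_c^\infty(\R)$ equals $1$ on $[0,10]$. Norms of multipliers, both linear and trilinear, are invariant under linear changes of variables. So the $P_e$ are uniformly bounded on each $L^s$, $1<s<\infty$.

Let $(e_i)$ be a family with a bounded number of points in each ball of radius $\theta$. The map $f\mapsto(P_{e_i}f)$ has norm $O(1)$ from $L^2$ to $\ell^2(L^2)$, and norm $O(\theta^{-(d-1)/s})$ from $L^s$ to $\ell^s(L^s)$. Interpolating with $s=6d$ gives the norm $O(\theta^{-1/6})$ from $L^3$ to $\ell^3(L^3)$.

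Now take three such families $(e_{i,j})_i$, $j=1,2,3$. Let $\Phi_i$ be symbols supported where each $\om_j$ is within $5\theta$ of $\pm e_{i,j}$. Inserting $P_{e_{i,j}}$ in the $j$-th argument and using H\"older's inequality in $i$, we get
\begin{equation}\label{sector}
\sup_i\|\Phi_i\|\le C\theta\quad\Longrightarrow\quad\Big\|\sum_i\Phi_i\Big\|\le C'\theta^{1/2}.
\end{equation}

\emph{Step 3: non-collinear points with equal velocities.}
Let $X_0\subseteq X$ be the set where the three directions are parallel, and put $W=\om_1\wedge\om_2+\om_2\wedge\om_3+\om_3\wedge\om_1$. On $X$ we have $\om_2\wedge\om_3=r_1W$, and cyclically. Hence $W\neq0$ off $X_0$, and $r$ is a smooth function of $\om$ there. We may thus regard $X\setminus X_0$ as a subset of $(S^{d-1})^3$, and extend symbols compactly supported in it to smooth functions of $\om$.

By Step 1, $Z=\supp\nu\setminus X_0$ lies in the set $N_0$ of points of $\Res\setminus X_0$ with equal velocities and no direction on a flat sheet. This set is semialgebraic. By (H2), each projection $\om\mapsto\om_j$ is finite-to-one on it.

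Suppose $Z\ne\emptyset$, and choose a semialgebraic set $N_1$ of least dimension with $Z\subseteq N_1\subseteq N_0$. Outside a semialgebraic subset of smaller dimension, $N_1$ is a smooth manifold on which the three projections have locally constant rank \cite[Ch.~9]{BCR}. Being finite-to-one, they are immersions there. By minimality, $Z$ contains a point $\om^*$ outside the exceptional subset. Let $N_2$ be a compact neighbourhood of $\om^*$ in $N_1$ on which the projections are bi-Lipschitz.

Let $\chi$ be any smooth function supported close enough to $\om^*$. Then $\chi\nu$ is supported in $N_2$. Take a maximal $\theta$-separated set $(\om^i)$ in $N_2$. Take functions $\chi_i$ supported within $3\theta$ of $\om^i$, with derivatives of order $k$ bounded by $C_k\theta^{-k}$, and with $\sum\chi_i=1$ near $N_2$.

Since $\chi\Psi$ vanishes at $\om^i$, the derivatives of order $k$ of $\Phi_i=\chi_i\chi\Psi$ are $O(\theta^{1-k})$. Rescale the $j$-th variable by $L_{\om^i_j,\theta}$. Then $\Phi_i$ becomes a function of size $O(\theta)$ in every $C^k((S^{d-1})^3)$. We expand it in products of spherical harmonics and apply the H\"ormander--Mikhlin theorem to each factor, in its own rescaled variable. This gives $\|\Phi_i\|\le C\theta$. By \eqref{sector},
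\[
|\langle\nu,\chi\rangle|=\Big|\Big\langle\mu,\sum_i\Phi_i\Big\rangle\Big|\le C\theta^{1/2}\to0 .
\]
So $\om^*\notin\supp\nu$, a contradiction. Thus $\supp\nu\subseteq X_0\cap\Res$.

\emph{Step 4: collinear points.}
Every point of $X_0$ whose directions lie in $\Gamma$ belongs to $\Res$, since \eqref{landau} holds there by Euler's identity. Take a maximal $\theta$-separated set $(e_i)$ in $\Gamma\cap S^{d-1}$. Choose even functions $\chi_i$ supported within $3\theta$ of $\pm e_i$, with $\sum\chi_i=1$ near $\Gamma\cap S^{d-1}$. Choose even functions $\tilde\chi_i$ equal to $1$ within $4\theta$ of $\pm e_i$ and supported within $5\theta$. All derivatives of order $k$ can be taken to be $O(\theta^{-k})$. With
\[
\Phi_i=\chi_i(\om_1)\tilde\chi_i(\om_2)\tilde\chi_i(\om_3)\Psi
\]
we have $\langle\mu,\Psi\rangle=\langle\mu,\sum_i\Phi_i\rangle$.

Apply $L=L_{e_i,\theta}$ to all three frequencies. It acts on $X$ by
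\[
\om_j\mapsto\frac{L\om_j}{|L\om_j|},\qquad r_j\mapsto\frac{r_j|L\om_j|}{\sum_kr_k|L\om_k|}.
\]
Composed with $L$, the cutoffs are bounded in every $C^k(X)$ and supported where all $|\om_j\cdot e_i|\ge1/10$. On that set the action of $L$ depends smoothly on $\theta$ up to $\theta=0$. At $\theta=0$ its image consists of collinear triangles along $e_i$, where $\Psi$ vanishes. Hence $\Phi_i\circ L=O(\theta)$ in every $C^k(X)$, uniformly in $i$. By Lemma \ref{lcomm}, $\|\Phi_i\|=\|\Phi_i\circ L\|\le C\theta$. Now \eqref{sector} gives $\langle\mu,\Psi\rangle=0$.

\emph{Step 5: density under {\rm(H3)}.}
We claim that two covectors $\xi\in\Gamma_k$ and $\tilde\xi\in\Gamma_l$ on non-flat sheets with the same velocity $c$ are parallel. This is clear for $d=2$. For $d\ge3$, after changing the signs of the covectors if necessary, we may assume that $\lambda_k$ and $\lambda_l$ are convex. Say $k\le l$. Then
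\[
c\cdot\tilde\xi'\le\lambda_k(\tilde\xi')\le\lambda_l(\tilde\xi')=c\cdot\tilde\xi' .
\]
So $k=l$, and strict convexity across rays proves the claim.

A boundary point of $\Res$ is therefore either collinear or of one of the types in Step 1. In the first case it is a limit of collinear points with all $r_j>0$. In the second, $r_1$ is a coordinate on $\Res$, and the conclusion is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tdich}]
If all observables are collision invariants, (i) follows from Theorem \ref{tprop}. Otherwise there are $K_0=K(x_0,\cdot,\cdot)$, a state $u_0$ and a proper resonant triad $(\xi_j,w_j)$ on which $\Psi_{K_0}(u_0)\ne0$. We use the periodic solutions of weakly nonlinear geometric optics (cf.\ \cite{JMR2}). For $z\in\C^3$ prescribe
\[
v_n(0,x')=2\re\sum_jz_jw_je^{in\xi_j'\cdot x'} .
\]
In case (b) this comes from $u_n(0,x')=u_0+2n^{-1}\re\sum_jz_jU_je^{in\xi'_j\cdot x'}$.

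We seek $v_n/n$ in case (a), and $u_n-u_0$ in case (b), as a function of $s=nt$ and $y=(n\xi_1'\cdot x',n\xi_2'\cdot x')\in\mathbb T^2$. This function solves a symmetric hyperbolic system, independent of $n$, whose nonlinear terms are at least quadratic. Its data are $O(1/n)$ in $H^7(\mathbb T^2)$. The standard energy estimate \cite[Ch.~2]{Maj} gives a smooth solution of the same size for $0\le s\le nT$, with $T$ independent of $n$. Consequently $v_n$ and $A^\alpha(u_0)\pa_\alpha v_n$, as functions of $y$, are bounded in $H^5(\mathbb T^2)$ for $0\le t\le T$.

Let $V^n_k(t)$, $k\in\mathbb Z^2$, be the Fourier coefficients of $v_n$, and put $\zeta'=k_1\xi_1'+k_2\xi_2'$. If $\zeta'\ne0$, the functions $e^{in\lambda_l(\zeta')t}\Pi_l(\zeta')V^n_k(t)$ and their derivatives are bounded by $C(1+|k|)^{-3}$. If $\zeta'=0$, the same is true of $V_k^n$. By the Arzel\`a--Ascoli theorem, along a subsequence
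\[
v_n=v(t)+\sum_\iota a_\iota(t)e^{in\zeta_\iota\cdot x}+o(1)
\]
uniformly. Here $\zeta_\iota\in\Gamma$, the functions $v$ and $a_\iota$ are continuous, $\sum_\iota\sup|a_\iota|<\infty$, and $v(0)=0$.

It follows that $m$ and $\mu$ depend only on $t$, and continuously so. Moreover
\[
\langle\mu_t,\Psi\rangle=\sum_{\zeta_{\iota_1}+\zeta_{\iota_2}+\zeta_{\iota_3}=0}\Psi(\zeta_{\iota_1},\zeta_{\iota_2},\zeta_{\iota_3})\big(a_{\iota_1}(t),a_{\iota_2}(t),a_{\iota_3}(t)\big).
\]
For finite sums with smooth amplitudes this follows from \eqref{Lam} by dominated convergence. The general case follows by approximation in $L^3$.

At $t=0$ the only waves present are $(\xi_j,z_jw_j)$ and their conjugates. So $\langle\mu_0,\Psi_{K_0}\rangle$ is a homogeneous cubic polynomial in $(z,\bar z)$. Its coefficient of $z_1z_2z_3$ is six times the value of $\Psi_{K_0}$ on our triad. We can therefore fix $z$ with $\langle\mu_0,\Psi_{K_0}\rangle\neq0$.

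Put $e(t)=\int\tr(A^0K_0\,dm_t)$. Equation \eqref{transport} for the observables $\ph(x)K_0$ reads
\[
e'(t)=2\int\tr\big(D_vQ(u_0,v(t))^TK_0\,dm_t\big)+\langle\mu_t,\Psi_{K_0}\rangle .
\]
The last term is nonzero for small $t$, so the closed system fails. The first term on the right vanishes at $t=0$. Replacing $z$ by $-z$ preserves the weak limit and the $H$-measure of the data, as well as $e(0)$, but reverses the sign of $e'(0)$. This proves (ii).
\end{proof}

\section{Some applications}

For a symbol that is constant on $X$, Theorem \ref{tloc} is a trilinear compensated compactness theorem in any dimension.

\begin{corollary}
Assume \eqref{sys}, \eqref{conv}, {\rm(H1)} and {\rm(H3)}. If a trilinear form $F$ vanishes on the amplitudes of all proper resonant triads, then $F(v_n-v,v_n-v,v_n-v)\wto0$ in $L^{p/3}_{loc}$.
\end{corollary}

Next consider the system of wave equations
\begin{equation}\label{wave}
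-G^{\alpha\beta}(u)\pa_\alpha\pa_\beta u=F(u)(\nabla u,\nabla u),\qquad G^{\alpha\beta}=g^{\alpha\beta}h .
\end{equation}
Here $g(u)$ is Lorentzian, $h(u)$ is a positive definite symmetric matrix, and $F(u)$ is symmetric and bilinear. Locally we may choose linear coordinates in which $g^{00}<0$ and $(g^{ij})_{i,j\ge1}$ is positive definite. With $v_\alpha=\pa_\alpha u$ the system takes the form \eqref{sys}:
\[
-G^{00}\pa_0v_0-2G^{0j}\pa_jv_0-G^{ij}\pa_iv_j=F(v,v),\qquad G^{ij}(\pa_0v_j-\pa_jv_0)=0 .
\]

Put $q=g^{\alpha\beta}\xi_\alpha\xi_\beta$. Then $A(\xi)(\xi\otimes U)=(-qhU,0)$. Hence $E(\xi)=\{i\xi\otimes U\}$ on the null cone, and $E(\xi)=0$ elsewhere. Conditions (H1) and (H3) hold. A plane contains at most two null lines, so proper resonant triads with nonzero amplitudes are collinear. Finally $S_{12}=(S^0_{12},0)$, where
\begin{equation}\label{S0}
S^0_{12}=-2F(\xi_1\otimes U_1,\xi_2\otimes U_2)-D_u(q(\xi_2)h)[U_1]U_2-D_u(q(\xi_1)h)[U_2]U_1 .
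\end{equation}

If $g$ is constant and $F$ satisfies the null condition, then \eqref{S0} vanishes on these triads. The whole matrix $m$, polarisation included, then obeys the linear transport equation. For variational systems the energy of the oscillations is transported even without a null condition.

\begin{theorem}
Let $u_n$ be critical points of $\int g^{\alpha\beta}(u)\,\pa_\alpha u\cdot h(u)\pa_\beta u\,dx$. Suppose they are bounded in $W^{1,p}_{loc}$, $p>3$, and converge locally uniformly to $u\in C(\Omega;\mathcal O)$. Then there are non-negative measures $\nu_x$ on $S^{d-1}\cap\{q(u(x),\cdot)=0\}$ such that
\begin{gather*}
\pa_\alpha(G^{\alpha\beta}\pa_\beta u)-\tfrac12\pa_\alpha u\cdot D_uG^{\alpha\beta}\pa_\beta u=\tfrac12\int D_uq\,d\nu_x,\\
\iint\big(\pa_\xi q\cdot\pa_xa-\pa_xq\cdot\pa_\xi a\big)\,d\nu_x\,dx=0 .
\end{gather*}
The second identity holds for all smooth $a(x,\xi)$ that are compactly supported in $x$ and positively homogeneous of degree one in $\xi$, with $q=q(u(x),\xi)$.
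\end{theorem}

\begin{proof}
The Euler--Lagrange system is \eqref{wave} with
\[
F(v,v)\cdot y=y\cdot D_uG^{\alpha\beta}[v_\alpha]v_\beta-\tfrac12v_\alpha\cdot D_uG^{\alpha\beta}[y]v_\beta .
\]
By the localisation principle, $m_x=\om\otimes\om\otimes m'_x$, with $m_x'$ carried by the null cone. Put $\nu_x=\tr(hm'_x)$; this measure is even. The first equation is the weak limit of the Euler--Lagrange system in divergence form, because $D_u(qh)=(D_uq)h$ on the cone.

Let $K=k(x,\xi)I$, with $k$ real and even. Up to a constant factor, $V=S_{12}^0\cdot U_3$ is the symbol of the third variation of the action at a constant state. It is therefore symmetric in the three waves. On a collinear triad, \eqref{coll} equals $ik(\tau_1+\tau_2+\tau_3)V=0$. So $K$ is a collision invariant, and $\iint\tr(\mathcal TK\,dm_x)\,dx=0$.

To evaluate this, let $w=\xi\otimes U$ and $|U|_h^2=\bar U\cdot hU$. Differentiating the identity $\bar w\cdot A(\xi)w=-\tau q|U|_h^2$ shows that $\bar w\cdot(\delta A)w=-\tau(\delta q)|U|_h^2$ on the cone, for any derivative $\delta$ in $x$ or $\xi$. Direct computation also gives, on the cone,
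\begin{align*}
\bar w\cdot(\pa_\alpha A^\alpha)w&=-2\tau\xi_\beta\,\bar U\cdot(\pa_\alpha G^{\alpha\beta})U+(\pa_tq)|U|_h^2,\\
2\re\big(\bar w\cdot D_vQ\,w\big)&=2\tau\xi_\beta\,\bar U\cdot(\pa_\alpha G^{\alpha\beta})U .
\end{align*}
Hence, with $a=\tau k$,
\[
\re(\bar w\cdot\mathcal TK\,w)=-(\pa_\xi q\cdot\pa_xa-\pa_xq\cdot\pa_\xi a)|U|_h^2 .
\]
Since $\tau\ne0$ on the cone, every real odd $a$ has this form near it. For even $a$ the required identity holds because $\nu_x$ is even.
\end{proof}

This covers wave maps and the variational wave equation $u_{tt}=c(u)\operatorname{div}(c(u)\nabla u)$ in any dimension. No bound on second derivatives is assumed, and no smoothness of the limit. We close with two further examples.

\begin{remark}
For a scalar equation $g^{\alpha\beta}(\nabla\phi)\pa_\alpha\pa_\beta\phi=0$, the gradient $u=\nabla\phi$ solves a system \eqref{wave} with $h=I$. The symmetry of $\nabla u$, imposed as a constraint, forces $U$ to be parallel to $\xi$. On a triad along a null covector $\xi$, every term of \eqref{S0} is then a multiple of $D_uq(\xi)[\xi]$.

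For timelike minimal graphs, $q=\langle\xi,\xi\rangle-\langle u,\xi\rangle^2/(1+\langle u,u\rangle)$, with Minkowski products. Here $D_uq(\xi)[\xi]=-2\langle u,\xi\rangle q/(1+\langle u,u\rangle)$ vanishes on the cone. Thus the closed system holds for all sequences of such graphs that are bounded in $W^{2,p}_{loc}$, $p>3$, and converge in $C^1_{loc}$ to a timelike graph.
\end{remark}

\begin{remark}
The Maxwell--Dirac system in the Lorenz gauge has the form \eqref{sys}, where $u$ is the potential and $v$ consists of $\nabla u$ and the spinor $\psi$. Proper resonant triads with nonzero amplitudes are again collinear. The only term quadratic in $v$ is the current $\bar\psi\gamma^\alpha\psi$.

For null $\xi$, the kernel of $\gamma(\xi)$ equals its range, and $\gamma(\xi)\gamma^\alpha\gamma(\xi)=2\xi^\alpha\gamma(\xi)$. The source $S_{12}$ therefore has no spinor part, and its electromagnetic part is proportional to $\xi^\alpha$. Consequently, all observables of the spinor and of the two transverse polarisations of light are collision invariants. They obey the linear transport equation for every sequence satisfying \eqref{conv}.
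\end{remark}

\end{document}
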